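\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathrm{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of the discounted solutions by comparison]{Convergence of the discounted solutions:\\ a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a continuous Hamiltonian on the cotangent bundle of a closed connected manifold, convex and coercive in the momentum, with critical value $c(H)$. Davini, Fathi, Iturriaga and Zavidovique proved that the viscosity solutions of
\[
\lambda u_\lambda(x)+H(x,d_xu_\lambda)=c(H)
\]
converge uniformly as $\lambda\to0$. We deduce this theorem in a few lines from the comparison principle, applied to a single convex combination. The argument uses no Lagrangian, no curves and no measures. We also recover the known descriptions of the limit.
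\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold without boundary, and let $H:T^*M\to\R$ be continuous and coercive in the momentum. By the work of Lions, Papanicolaou and Varadhan \cite{LPV}, there is exactly one constant $c(H)$, the \emph{critical value}, for which the \emph{critical equation}
\begin{equation}\label{intro critical}
H(x,d_xu)=c(H)
\end{equation}
has viscosity solutions. Their method, the \emph{ergodic approximation}, goes through the \emph{discounted equation}
\begin{equation}\label{intro discounted}
\lambda u(x)+H(x,d_xu)=c(H),\qquad\lambda>0.
\end{equation}
This equation has a unique solution $u_\lambda$. The family $(u_\lambda)_{0<\lambda\le1}$ is relatively compact for uniform convergence, and its accumulation points as $\lambda\to0$ solve \eqref{intro critical}. Since \eqref{intro critical} has many solutions, the question is whether there can be more than one accumulation point. For convex Hamiltonians it was answered by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}.

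\begin{theorem}\label{main}
Assume that $H:T^*M\to\R$ is continuous, and convex and coercive in the momentum. Then, as $\lambda\to0$, the solutions $u_\lambda$ of \eqref{intro discounted} converge uniformly on $M$ to a solution $u_0$ of \eqref{intro critical}.
\end{theorem}

The purpose of this note is to give a short proof of this theorem. It rests on one observation, Lemma \ref{key}:
\begin{quote}
\emph{a subsolution of the critical equation that lies below $u_\delta$ lies below $u_\lambda$ for every $\lambda\le\delta$.}
\end{quote}
Applied to an accumulation point lowered by a small constant, this shows that each accumulation point is below all the others.

The proof does not require knowing the limit in advance. Once convergence is established, the two descriptions of $u_0$ given in \cite{DFIZ} can be recovered as well. As in that paper, they are stated for superlinear $H$, which is no restriction. The definitions are recalled in \S\ref{sec mather} and \S\ref{sec peierls}.

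\begin{prop}\label{charac}
Assume in addition that $H$ is superlinear. Then:
\begin{enumerate}
\item[\rm(i)] $u_0$ is the greatest subsolution $w$ of \eqref{intro critical} with $\int_Mw\,d\mu\le0$ for all projected Mather measures $\mu$;
\item[\rm(ii)] $u_0(x)=\inf_\mu\int_Mh(y,x)\,d\mu(y)$ for all $x\in M$, where $h$ is the Peierls barrier and $\mu$ ranges over the projected Mather measures.
\end{enumerate}
\end{prop}

Partial results preceding \cite{DFIZ} are due to Gomes \cite{Gomes} and to Iturriaga and S\'anchez-Morgado \cite{IS}. The earlier proofs of Theorem \ref{main} known to us all construct Mather measures and use them to identify the accumulation points. In \cite{DFIZ} these measures are limits of exponentially weighted averages along optimal curves. Mitake and Tran \cite{MT} obtain them by the nonlinear adjoint method, and Ishii, Mitake and Tran \cite{IMT} by convex duality. The shortest proof we know of is the recent one of Ni and Zavidovique \cite[Appendix A]{NZ}. It reduces to superlinear $H$, stops calibrated curves at suitable times, shows that the resulting time averages accumulate on Mather measures, and uses the characterization of $c(H)$ by closed measures. The proof below starts from the same classical compactness statement and replaces all of these steps by Lemma \ref{key}.

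To our knowledge that lemma is new, but it has two antecedents. Convex combinations of subsolutions are an old device in comparison arguments, see Ishii \cite{Ishii}. Closer in structure is an argument of Cannarsa, Gaubert, Mendico and Quincampoix \cite[\S3]{CGMQ}. For control problems without coercivity, they show that the rescaled value functions $\lambda V_\lambda$ have at most one Lipschitz accumulation point, by building subsolutions for every discount factor from such a point and one value function. Their result concerns the leading order, and corresponds here to the fact that $\lambda u_\lambda\to0$.

Sections \ref{sec prelim} and \ref{sec equations} recall textbook material, and Theorem \ref{main} is proved in \S\ref{sec convergence}. Sections \ref{sec mather} and \ref{sec peierls} serve only for Proposition \ref{charac}.

\section{Preliminaries}\label{sec prelim}

We fix a Riemannian metric on $M$. We write $d$ for its distance, $\|\cdot\|_x$ for the norms on $T_xM$ and $T_x^*M$, and $\|\cdot\|_\infty$ for the uniform norm on $\CC(M)$. Throughout, $H:T^*M\to\R$ is continuous and satisfies:
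\begin{itemize}
\item[(H1)] $H(x,\cdot)$ is convex for each $x\in M$;
\item[(H2)] $H(x,p)\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$.
\end{itemize}

Let $\lambda\ge0$ and $f\in\CC(M)$. A function $u\in\CC(M)$ is a (viscosity) \emph{subsolution} of $\lambda u+H(x,d_xu)=f$ if $\lambda u(y)+H(y,d_y\varphi)\le f(y)$ whenever $\varphi$ is $\CC^1$ and $u-\varphi$ has a local maximum at $y$. It is a \emph{supersolution} if the reverse inequality holds at local minima, and a \emph{solution} if it is both.

The following facts are standard, see \cite{BCD,Barles,Fathi}.

\begin{prop}\label{standard}\leavevmode
\begin{enumerate}
\item[\rm(i)] {\rm(Lipschitz bound)} For each $a\in\R$, the subsolutions of $H(x,d_xu)=a$ have a common Lipschitz constant.
\item[\rm(ii)] {\rm(Stability)} If $u_n$ is a subsolution of $H(x,d_xu)=f_n$, and $u_n\to u$, $f_n\to f$ in $\CC(M)$, then $u$ is a subsolution of $H(x,d_xu)=f$. The same holds for supersolutions.
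\item[\rm(iii)] {\rm(Almost everywhere subsolutions)} A function $u\in\CC(M)$ is a subsolution of $\lambda u+H(x,d_xu)=f$ if and only if it is Lipschitz and $\lambda u(x)+H(x,d_xu)\le f(x)$ for a.e.\ $x$.
\end{enumerate}
\end{prop}

\section{The critical and the discounted equation}\label{sec equations}

From now on we subtract $c(H)$ from $H$, so that $c(H)=0$. Solutions and subsolutions of $H(x,d_xu)=0$ are called \emph{critical}. A critical solution exists by the definition of $c(H)$. The discounted equation reads
\begin{equation}\label{E}
\lambda u(x)+H(x,d_xu)=0.\tag{E$_\lambda$}
\end{equation}
The functions $u_\lambda$ are defined by the following classical result, see \cite{LPV,Barles}.

\begin{theorem}[Comparison principle]\label{comparison}
For each $\lambda>0$, equation \eqref{E} has a unique solution $u_\lambda$. Every subsolution of \eqref{E} is $\le u_\lambda$, and every supersolution is $\ge u_\lambda$.
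\end{theorem}

The short proofs of Proposition \ref{standard}(iii) and of the comparison inequalities are recalled in the appendix. By an \emph{accumulation point} we mean a uniform limit of $u_{\lambda_n}$ along a sequence $\lambda_n\to0$. The next statement is the usual starting point, and goes back to \cite{LPV}.

\begin{prop}\label{compact}
The family $(u_\lambda)_{0<\lambda\le1}$ is relatively compact in $\CC(M)$, and every accumulation point is a critical solution.
\end{prop}

\begin{proof}
Let $u$ be a critical solution. Then $u-\|u\|_\infty\le0$ is a subsolution of \eqref{E} and $u+\|u\|_\infty\ge0$ is a supersolution, so $\|u_\lambda\|_\infty\le2\|u\|_\infty$. For $\lambda\le1$ the functions $u_\lambda$ are thus subsolutions of $H=2\|u\|_\infty$, hence equi-Lipschitz. We conclude by the Ascoli--Arzel\`a theorem and, since $\lambda u_\lambda\to0$, by stability.
\end{proof}

\section{Convergence of the discounted solutions}\label{sec convergence}

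\begin{lemma}\label{key}
Let $w$ be a critical subsolution such that $w\le u_\delta$ for some $\delta>0$. Then $w\le u_\lambda$ for every $\lambda\in(0,\delta]$.
\end{lemma}

\begin{proof}
Put $t=\lambda/\delta\in(0,1]$ and $z=(1-t)w+tu_\delta$. The function $z$ is Lipschitz, and $w\le z\le u_\delta$. By convexity, for a.e.\ $x\in M$,
\[
H(x,d_xz)\le(1-t)H(x,d_xw)+tH(x,d_xu_\delta)\le-t\delta\,u_\delta(x)=-\lambda u_\delta(x)\le-\lambda z(x).
\]
So $z$ is a subsolution of \eqref{E}, and the comparison principle gives $w\le z\le u_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compact}, it suffices to show that any two accumulation points $u$ and $u'$ coincide. Let $\eps>0$. The function $u-\eps$ is a critical subsolution, and it lies below some $u_\delta$ because $u$ is an accumulation point. By Lemma \ref{key}, $u-\eps\le u_\lambda$ for all $\lambda\le\delta$, whence $u-\eps\le u'$. Therefore $u\le u'$, and $u=u'$ by symmetry.
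\end{proof}

Convexity served only to make $z$ a subsolution. It cannot be dropped, as Ziliotto's counterexample \cite{Ziliotto} shows.

\section{The limit in terms of Mather measures}\label{sec mather}

In this section and the next, $H$ is superlinear: $H(x,p)/\|p\|_x\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$. One can always reduce to this case. Indeed, if $\kappa$ is a common Lipschitz constant for the critical subsolutions and the $u_\lambda$, $\lambda\le1$, then adding $\max(\|p\|_x-\kappa,0)^2$ to $H$ changes neither these functions nor the critical value.

The Lagrangian $L(x,v)=\sup_p\{p(v)-H(x,p)\}$ is continuous and superlinear on $TM$, and
\begin{equation}\label{fenchel}
H(x,p)=\sup_{v\in T_xM}\{p(v)-L(x,v)\},
\end{equation}
see \cite[Appendix A.2]{CS}. We set $C=\max\{|L(x,v)|:\|v\|_x\le1\}$.

A Borel probability measure $\tilde\mu$ on $TM$ is \emph{closed} if $\int\|v\|_x\,d\tilde\mu<+\infty$ and $\int d_x\varphi(v)\,d\tilde\mu=0$ for all $\varphi\in\CC^1(M)$. We denote by $\mu$ its projection on $M$. If moreover $\int L\,d\tilde\mu=-c(H)=0$, then $\tilde\mu$ is a \emph{Mather measure} and $\mu$ is a \emph{projected Mather measure}.

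The first lemma, with its proof, is as in \cite{DFIZ}.

\begin{lemma}\label{constraint}
Every closed measure satisfies $\int L\,d\tilde\mu\ge0$. Every projected Mather measure satisfies $\int u_0\,d\mu\le0$.
\end{lemma}

\begin{proof}
Let $\tilde\mu$ be closed, $\lambda>0$ and $\eps>0$. Smoothing $u_\lambda$ by Lemma \ref{smoothing}, we find $\varphi\in\CC^1(M)$ with $H(x,d_x\varphi)\le\eps-\lambda u_\lambda(x)$. By \eqref{fenchel},
\[
\lambda u_\lambda(x)+d_x\varphi(v)\le L(x,v)+\eps\qquad\text{on }TM.
\]
Integrating and letting $\eps\to0$ gives $\lambda\int u_\lambda\,d\mu\le\int L\,d\tilde\mu$. As $\lambda\to0$ this yields the first claim. For a Mather measure it says that $\int u_\lambda\,d\mu\le0$, which yields the second.
\end{proof}

The next lemma provides a function that can play the part of $u_\delta$ in Lemma \ref{key}. Duality was brought to this problem in \cite{IMT}. We use the following case of the minimax theorem \cite{Sion}: if $X$ and $Y$ are nonempty convex subsets of Hausdorff topological vector spaces, $X$ is compact, and $F:X\times Y\to\R$ is affine and continuous in each variable, then $\inf_Y\sup_XF=\sup_X\inf_YF$.

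\begin{lemma}\label{duality}
Let $w\in\CC(M)$ satisfy $\int w\,d\mu\le0$ for all projected Mather measures $\mu$, and let $\eps>0$. There exist $\delta>0$ and $\varphi\in\CC^1(M)$ such that
\[
H(x,d_x\varphi)\le-\delta\,(w(x)-\eps)\qquad\text{for every }x\in M.
\]
\end{lemma}

\begin{proof}
Put $A=C+\|w\|_\infty+\eps$, and choose $R\ge1$ such that $L(x,v)\ge A\|v\|_x+C$ whenever $\|v\|_x\ge R$. Let $X$ be the weak$^*$ compact set of probability measures on $K=\{(x,v):\|v\|_x\le R\}$, let $Y=[1,+\infty)\times\CC^1(M)$, and define
\[
F\big(\tilde\mu,(a,\psi)\big)=\int_K\big(w(x)+d_x\psi(v)-aL(x,v)\big)\,d\tilde\mu.
\]
We claim that $\inf_YF(\tilde\mu,\cdot)\le0$ for each $\tilde\mu\in X$. If $\tilde\mu$ is not closed, the infimum over $\psi$ is $-\infty$. If $\int L\,d\tilde\mu>0$, the infimum over $a$ is $-\infty$. In the remaining case $\tilde\mu$ is a Mather measure by Lemma \ref{constraint}, and $F(\tilde\mu,\cdot)=\int w\,d\mu\le0$.

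By the minimax theorem, some $(a,\psi)\in Y$ satisfies $F(\cdot,(a,\psi))\le\eps$ on $X$. Put $\delta=1/a\le1$ and $\varphi=\psi/a$. Evaluating at Dirac masses, we get
\begin{equation}\label{onK}
d_x\varphi(v)-L(x,v)\le-\delta\,(w(x)-\eps)\qquad\text{for }(x,v)\in K.
\end{equation}
Taking $\|v\|_x\le1$ shows that $\|d_x\varphi\|_x\le A$. Hence, for $\|v\|_x\ge R$, the left side of \eqref{onK} is at most $-C$, and so at most its value $-L(x,0)$ at $v=0$. Thus \eqref{onK} holds on all of $TM$, and we conclude by \eqref{fenchel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{charac}(i)]
By Lemma \ref{constraint}, $u_0$ satisfies the integral constraints. Let $w$ be any critical subsolution satisfying them, let $\eps>0$, and take $\delta$ and $\varphi$ from Lemma \ref{duality}. Subtracting a constant from $\varphi$, we may assume $\varphi\le w-\eps$. For $0<\lambda\le\delta$ put $t=\lambda/\delta$ and
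\[
z=(1-t)(w-\eps)+t\varphi\le w-\eps.
\]
By convexity, $H(x,d_xz)\le-\lambda(w-\eps)\le-\lambda z$ almost everywhere, so $z\le u_\lambda$ by comparison. Letting $\lambda\to0$ gives $w-\eps\le u_0$, and $\eps$ is arbitrary.
\end{proof}

In particular Mather measures exist, since otherwise $u_0+1$ would satisfy the constraints.

\section{The limit in terms of the Peierls barrier}\label{sec peierls}

For $t>0$, let $h_t(y,x)$ be the infimum of $\int_0^tL(\gamma,\dot\gamma)\,ds$ over the absolutely continuous curves $\gamma:[0,t]\to M$ from $y$ to $x$. The \emph{Peierls barrier} is $h(y,x)=\liminf_{t\to+\infty}h_t(y,x)$. We use two classical facts of weak KAM theory, see \cite{DS,DZ,Fathi}, or \cite[\S2]{NZ} for a summary in the present setting:
\begin{itemize}
\item[(a)] $w\in\CC(M)$ is a critical subsolution if and only if $w(x)-w(y)\le h_t(y,x)$ for all $x,y\in M$ and $t>0$;
\item[(b)] a critical solution $u$ satisfies $u(x)=\inf_y\{u(y)+h_t(y,x)\}$ for all $x\in M$ and $t>0$.
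\end{itemize}
The choice of the competitor $m-b$ at the end of the next proof is taken from \cite{DFIZ}.

\begin{proof}[Proof of Proposition \ref{charac}(ii)]
Fix $x\in M$ and put $b(y)=h(y,x)$. By (a),
\begin{equation}\label{barrier}
u_0(x)\le u_0(y)+b(y)\qquad\text{for every }y\in M.
\end{equation}
Equality holds at some point. Indeed, (b) provides points $y_n$ with $u_0(y_n)+h_n(y_n,x)\le u_0(x)+1/n$. Along a subsequence, $y_n\to\bar y$. Put $d_n=d(\bar y,y_n)$. Starting with a unit speed geodesic from $\bar y$ to $y_n$, we see that $h_{n+d_n}(\bar y,x)\le Cd_n+h_n(y_n,x)$. In the limit, $u_0(\bar y)+b(\bar y)\le u_0(x)$.

Concatenation of curves gives $b(y)\le h_t(y,y')+b(y')$ for all $y,y'\in M$ and $t>0$. In particular $b(y)\le Cd(y,y')+b(y')$. Since $b(\bar y)$ is finite, $b$ is finite and Lipschitz, and $-b$ is a critical subsolution by (a).

Let $m=\inf_\mu\int b\,d\mu$, the infimum being over the projected Mather measures. Integrating \eqref{barrier} and using Lemma \ref{constraint}, we get $u_0(x)\le m$. Conversely, the critical subsolution $m-b$ satisfies the constraints of part (i), so $m-b\le u_0$. At $\bar y$ this reads $m\le u_0(\bar y)+b(\bar y)=u_0(x)$.
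\end{proof}

\appendix

\section{Smoothing of subsolutions and comparison}

Nothing in this appendix is new, see \cite{Barles,Fathi,DFIZ}. It is included to show how little lies behind the tools of \S\ref{sec convergence}.

\begin{lemma}\label{smoothing}
Let $f\in\CC(M)$, and let $u$ be Lipschitz with $H(x,d_xu)\le f(x)$ almost everywhere. For each $\eps>0$ there is $\varphi\in\CC^1(M)$ with $\|\varphi-u\|_\infty\le\eps$ and $H(x,d_x\varphi)\le f(x)+\eps$ everywhere.
\end{lemma}

\begin{proof}
Let $(\theta_i)$ be a finite smooth partition of unity such that the support $K_i$ of each $\theta_i$ lies in a chart. In that chart, let $\varphi_i$ be the convolution of $u$ with a mollifier of small radius $\eta$. As $\eta\to0$, we have $\varphi_i\to u$ uniformly on $K_i$, with bounded differentials. Jensen's inequality and the uniform continuity of $H$ and $f$ on compact sets give $H(x,d_x\varphi_i)\le f(x)+o(1)$, uniformly on $K_i$. Put $\varphi=\sum_i\theta_i\varphi_i$. Since $\sum_id_x\theta_i=0$,
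\[
d_x\varphi=\sum_i\theta_i(x)\,d_x\varphi_i+\sum_i\big(\varphi_i(x)-u(x)\big)\,d_x\theta_i .
\]
The first sum is a convex combination and the second tends to $0$ uniformly. Hence $H(x,d_x\varphi)\le f(x)+o(1)$, uniformly on $M$.
\end{proof}

Together with stability, the lemma shows that a Lipschitz almost everywhere subsolution is a subsolution (move the term $\lambda u$ into $f$). Conversely, a subsolution is Lipschitz by Proposition \ref{standard}(i), and satisfies the inequality at each point of differentiability, hence almost everywhere by Rademacher's theorem. This is Proposition \ref{standard}(iii).

For the comparison principle, let $u$ be a subsolution and $u'$ a supersolution of \eqref{E}. Take $\varphi$ from the lemma with $f=-\lambda u$, and let $y$ minimize $u'-\varphi$. Then
\[
-\lambda u'(y)\le H(y,d_y\varphi)\le-\lambda u(y)+\eps .
\]
Hence $u'-u\ge u'(y)-u(y)-2\eps\ge-\eps/\lambda-2\eps$ on $M$. Letting $\eps\to0$ gives $u\le u'$.

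\end{document}
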